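\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\BDiff}{\operatorname{BDiff}}

\begin{document}

\title[Finite generation of tautological rings]{A Determinant Identity and Finite Generation of Tautological Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grigoriev proved that the generalized Miller--Morita--Mumford classes of the connected sum of $g$ copies of $S^d\times S^d$ generate a finitely generated algebra when $d$ is odd and $g>1$. We give a short elementary proof. Permuting the factors in a fiber power of the bundle, we deduce from Maschke's theorem and the pigeonhole principle that a certain $3\times 3$ determinant of characteristic classes is nilpotent. Finite generation follows by expanding this determinant.

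The method also applies to every fiber whose even rational cohomology is generated by its Euler and Pontryagin classes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected oriented smooth manifold $M$ of dimension $2d$, and write $\Diff M$ for its group of orientation-preserving diffeomorphisms. Cohomology has rational coefficients except in the appendix. Each element $c$ of
\[
H^*(BSO_{2d})=\QQ[e,p_1,\ldots,p_{d-1}]
\]
determines a \emph{generalized Miller--Morita--Mumford class}, or \emph{kappa class}, $\kappa_c\in H^*(\BDiff M)$. The subalgebra generated by all of these classes is the \emph{tautological ring} $R^*(M)$.

Let $M_g$ denote any $(d-1)$-connected such manifold with $H^d(M_g;\ZZ)\cong\ZZ^{2g}$. The basic example is $\#_g\, S^d\times S^d$. Our purpose is to give a simple proof of the main theorem of \cite{Gr}.

\begin{theorem}[{Grigoriev \cite[Theorem 1.1]{Gr}}]\label{thm:main}
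For odd $d$ and $g>1$, the $\QQ$-algebra $R^*(M_g)$ is finitely generated.
\end{theorem}

The proof gives explicit generators. With $n=6g+1$, it suffices to take the classes $\kappa_m$ for the monomials
\begin{equation}\label{eq:monomials}
m=e^{i_0}p_1^{i_1}\cdots p_{d-1}^{i_{d-1}},\qquad 0\le i_0<2n,\quad 0\le i_1,\ldots,i_{d-1}<n.
\end{equation}

\subsection{Comparison with known proofs}

Grigoriev's proof extends work of Morita \cite{Mo} and Randal-Williams \cite{RW12} on surface bundles, and has two stages. The first is a nilpotence theorem for pushforwards of products \cite[Theorem 2.7]{Gr}, proved using the multiplicative structure of the Serre spectral sequence and cup products with twisted coefficients. The second constructs the classes of the fiberwise diagonals, develops rules for computing with them, and substitutes them into the nilpotence theorem. The outcome is the relation \cite[Example 5.19]{Gr}, which implies finite generation.

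The closest work to ours, and the simplest earlier proof we know, is that of Randal-Williams \cite[\S 2]{RW18}. He carries out the first stage with Schur functors in a category of parametrized spectra, retains the second stage, and concludes with an integrality argument. He also derives trace identities from Schur functors, and uses them to prove finite generation for fibers without odd cohomology.

We bypass both stages and obtain the relation directly, as a power of a determinant. Both earlier proofs isolate the odd cohomology of the fiber, either as a row of a spectral sequence or as a parametrized object. Here a single Young symmetrizer handles the even and odd cohomology together, so that we need only permutations acting on ordinary cohomology groups. No spectral sequences, twisted coefficients, parametrized spectra, traces or diagonal classes enter the proof, and the only representation theory used is Maschke's theorem.

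Several ingredients have precedents. Lemma~\ref{lem:fiberwise} is an elementary counterpart of \cite[Lemma 2.4]{RW18}. Lemma~\ref{lem:pigeonhole} is a weak form of the hook theorem of Berele and Regev \cite{BR}, weak enough to follow from counting. The integrality argument in Section~\ref{sec:application} is that of \cite[Proposition 2.1]{RW18}. Deducing nilpotence from the vanishing of Schur functors is familiar from the theory of motives and tensor categories \cite{De,Ki}, and projectors on fiber powers of the universal curve are studied in \cite{PTY}. The new step is the determinant identity of Proposition~\ref{prop:det} and its use in place of the two stages above. All of these ingredients are proved below.

\subsection{Outline of the paper}

Section~\ref{sec:definitions} recalls the definitions, states the key relation, and deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:symmetric} proves the relation and so completes the proof.

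The remaining material is supplementary. Section~\ref{sec:other} extends the result to other fibers. Appendix~\ref{sec:integral} recovers Grigoriev's integral nilpotence theorem and his low-degree relations in the same notation.

\section{Definitions and the key relation}\label{sec:definitions}

\subsection{Pushforwards and kappa classes}

An \emph{oriented bundle} with fiber $M$ is a fiber bundle $\pi\colon E\to B$ with structure group $\Diff M$. We take $B$ to be a connected CW complex. For the universal bundle this is arranged by CW approximation, which does not change cohomology.

We regard $H^*(E)$ as an algebra over $H^*(B)$ and omit $\pi^*$ from the notation. Integration over the fiber is a map $\pi_!\colon H^{*}(E)\to H^{*-2d}(B)$ with two standard properties \cite[\S 8]{BH}:
\begin{enumerate}
\item it is $H^*(B)$-linear, that is, $\pi_!(u\cdot y)=\pi_!(u)\cdot y$ for $y\in H^*(B)$;
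\item it commutes with pullback of bundles.
\end{enumerate}

Evaluating $c\in H^*(BSO_{2d})$ on the vertical tangent bundle gives a class in $H^*(E)$, which we also call $c$. By definition, $\kappa_c=\pi_!(c)$. We have $\pi_!(1)=0$ for degree reasons. Restricting to a point of $B$ shows that $\pi_!(e)$ is the Euler characteristic $\chi$ of $M$.

\subsection{The key relation}

For odd $d$, the even part of $H^*(M_g)$ has dimension $2$ and the odd part has dimension $2g$. In particular, $\chi=2-2g$. Nothing else about $M_g$ is used in proving Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:relation}
Let $d$ be odd, let $\pi\colon E\to B$ be an oriented bundle with fiber $M_g$, and put $n=6g+1$. For every class $c\in H^*(E)$ of even degree,
\begin{equation}\label{eq:relation}
\bigl(\chi^2c-\chi\,\pi_!(c)\,e-\chi\,\pi_!(ec)+\pi_!(e^2)\,\pi_!(c)\bigr)^n=0\in H^*(E).
\end{equation}
\end{theorem}

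The class in parentheses is the negative of
\begin{equation}\label{eq:matrix}
\det\begin{pmatrix}
\pi_!(1)&\pi_!(e)&\pi_!(c)\\
\pi_!(e)&\pi_!(e^2)&\pi_!(ec)\\
1&e&c
\end{pmatrix}.
\end{equation}
This suggests the proof. On a single fiber, the three even classes $1,e,c$ are linearly dependent. Section~\ref{sec:symmetric} shows that in a family, this dependence survives as the nilpotence of a determinant.

\subsection{An application: proof of Theorem~\ref{thm:main}}\label{sec:application}

Let $\pi\colon E\to B$ be the universal bundle. Let $A\subset R^*(M_g)$ be the subalgebra generated by the finitely many classes $\kappa_m$ with $m$ as in \eqref{eq:monomials}. It contains $\kappa_{e^2}$, $\kappa_{e^3}$, and all $\kappa_{p_i}$ and $\kappa_{ep_i}$.

Taking $c=e^2$ and $c=p_i$ in Theorem~\ref{thm:relation} gives
\begin{align*}
\bigl(\chi^2e^2-\chi\kappa_{e^2}\,e-\chi\kappa_{e^3}+\kappa_{e^2}^2\bigr)^n&=0,\\
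\bigl(\chi^2p_i-\chi\kappa_{p_i}\,e-\chi\kappa_{ep_i}+\kappa_{e^2}\kappa_{p_i}\bigr)^n&=0.
\end{align*}
Since $g>1$, we may divide by $\chi^{2n}$. The first equation is then monic of degree $2n$ in $e$, with coefficients in $A$. The second is monic of degree $n$ in $p_i$, with coefficients in $A[e]$.

Consequently, every monomial in $e,p_1,\ldots,p_{d-1}$ is equal in $H^*(E)$ to an $A$-linear combination of the monomials \eqref{eq:monomials}. Applying the $A$-linear map $\pi_!$ shows that every kappa class belongs to $A$. Hence $R^*(M_g)=A$. \qed

\begin{remark}
This argument works for any oriented bundle with fiber $M_g$, and with any subset of $p_1,\ldots,p_{d-1}$ in place of the full set. It therefore also proves the finite generation results of \cite[Appendix A]{Gr}, where a disk in the fiber is fixed or the low Pontryagin classes are omitted.
\end{remark}

\section{Symmetric group argument}\label{sec:symmetric}

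\subsection{Permutations of a fiber power}

Let $\pi\colon E\to B$ be an oriented bundle with fiber $M$. For a finite set $I$, let $E^I$ be the space of $I$-tuples of points lying in a common fiber of $\pi$. This is a bundle over $B$ with fiber $M^I$. For $u\in H^*(E)$ and $s\in I$, write $u_{(s)}\in H^*(E^I)$ for the pullback of $u$ along the $s$-th projection.

The symmetric group $S_I$ permutes the coordinates of $E^I$. It thus acts on $H^*(E^I)$ by ring automorphisms, with $\sigma u_{(s)}=u_{(\sigma s)}$. The same notation applies to $M^I$.

\begin{lemma}\label{lem:fiberwise}
An element $q\in\QQ[S_I]$ that annihilates $H^*(M^I)$ also annihilates $H^*(E^I)$.
\end{lemma}

\begin{proof}
Let $X_k\subset E^I$ be the preimage of the $k$-skeleton of $B$, with $X_{-1}=\emptyset$. We show by induction on $k$ that $q$ annihilates $H^*(X_k)$.

Trivialize the pullback of $E$ along the characteristic map of each $k$-cell. The resulting trivializations of $E^I$ commute with $S_I$. Excision therefore gives an isomorphism of $S_I$-modules
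\[
H^j(X_k,X_{k-1})\cong\prod_{k\text{-cells}}H^{j-k}(M^I).
\]
So $q$ annihilates the left term of the exact sequence
\[
H^j(X_k,X_{k-1})\longrightarrow H^j(X_k)\longrightarrow H^j(X_{k-1}),
\]
and it annihilates the right term by induction. By Maschke's theorem, every short exact sequence of $\QQ[S_I]$-modules splits. The middle term is thus the direct sum of a quotient of the left term and a submodule of the right term, and $q$ annihilates it as well.

Finally, the pair $(E^I,X_j)$ is $j$-connected, because the pair formed by $B$ and its $j$-skeleton is. Hence $H^j(E^I)$ injects into $H^j(X_j)$.
\end{proof}

\subsection{Rows and columns}

For the rest of this section, $M=M_g$ with $d$ odd, and $n=6g+1$. Let
\[
I=\{1,2,3\}\times\{1,\ldots,n\},
\]
pictured as an array with three rows and $n$ columns. Define two elements of $\QQ[S_I]$ by
\[
P=\sum_{\sigma\text{ preserving each row}}\sigma,
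\qquad
Q=\sum_{\sigma\text{ preserving each column}}\operatorname{sgn}(\sigma)\,\sigma .
\]

\begin{lemma}\label{lem:pigeonhole}
The product $QP$ annihilates $H^*(M^I)$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $H^*(M)$. It has two even elements and $2g$ odd elements. By the K\"unneth theorem, $H^*(M^I)$ has a basis consisting of the fillings of the array by these elements. A permutation rearranges a filling, with the sign dictated by graded commutativity. Let $x$ be a filling.

Suppose that some row of $x$ contains the same odd element twice, and let $\tau$ transpose those two positions. Then $\tau x=-x$ and $P\tau=P$, so $Px=0$.

Otherwise each row has at most $2g$ odd entries, so $x$ has at most $6g<n$ odd entries in all. The same bound holds for every filling $y$ occurring in $Px$. Some column of $y$ therefore has three even entries, and two of them are equal. If $\tau$ transposes those two positions, then $\tau y=y$ and $Q\tau=-Q$, so $Qy=0$. Hence $QPx=0$.
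\end{proof}

\begin{proposition}\label{prop:det}
For any classes $a,b,c\in H^*(E)$ of even degree,
\begin{equation}\label{eq:det}
\prod_{j=1}^n\det\begin{pmatrix}
a_{(1,j)}&b_{(1,j)}&c_{(1,j)}\\
a_{(2,j)}&b_{(2,j)}&c_{(2,j)}\\
a_{(3,j)}&b_{(3,j)}&c_{(3,j)}
\end{pmatrix}=0\in H^*(E^I).
\end{equation}
\end{proposition}

\begin{proof}
Put $x=\prod_j a_{(1,j)}\,b_{(2,j)}\,c_{(3,j)}$. Its factors commute, so $Px=(n!)^3x$. Lemmas~\ref{lem:fiberwise} and~\ref{lem:pigeonhole} give $QPx=0$, and hence $Qx=0$. By the Leibniz formula for a determinant, $Qx$ is the left side of \eqref{eq:det}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:relation}}

For a finite set $J$ and $s\in J$, the map $\rho\colon E^J\to E^{J\setminus\{s\}}$ that forgets the coordinate $s$ is a pullback of $\pi$. The two properties of the pushforward give
\begin{equation}\label{eq:forget}
\rho_!\bigl(u_{(s)}\cdot\rho^*y\bigr)=\pi_!(u)\cdot y .
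\end{equation}

Take $a=1$ and $b=e$ in \eqref{eq:det}, and multiply the second row of the $j$-th matrix by $e_{(2,j)}$ for each $j$. The product is still zero.

The coordinate $(i,j)$ occurs only in row $i$ of the $j$-th matrix, and a determinant is linear in each row. By \eqref{eq:forget}, pushing forward along this coordinate replaces each entry $u_{(i,j)}$ of that row by $\pi_!(u)$ and leaves the other rows and matrices unchanged. Doing this for all the coordinates $(1,j)$ and $(2,j)$ yields
\[
\prod_{j=1}^n\det\begin{pmatrix}
\pi_!(1)&\pi_!(e)&\pi_!(c)\\
\pi_!(e)&\pi_!(e^2)&\pi_!(ec)\\
1&e_{(3,j)}&c_{(3,j)}
\end{pmatrix}=0
\]
on the fiber power formed by the remaining $n$ coordinates. Pull back along the map from $E$ that sets all of these coordinates equal. Each factor becomes \eqref{eq:matrix}, which proves \eqref{eq:relation}. \qed

\begin{remark}
The value of $n$ plays no role in finite generation, but it can be lowered. The hook theorem \cite{BR} implies that a Young symmetrizer of shape $\lambda$ annihilates the corresponding tensor power of a graded vector space with even dimension $k$ and odd dimension $l$ whenever $\lambda_{k+1}>l$. Since $QP$ has shape $(n,n,n)$, Lemma~\ref{lem:pigeonhole} already holds for $n=2g+1$. So does Theorem~\ref{thm:relation}, which then has the exponent found in \cite{Gr}.
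\end{remark}

\section{Other fibers}\label{sec:other}

Larger determinants give a more general result.

\begin{proposition}\label{prop:general}
Let $M$ be a closed connected oriented smooth $2d$-manifold whose even rational cohomology is generated as an algebra by its Euler and Pontryagin classes. Then $R^*(M)$ is finitely generated.
\end{proposition}

This contains the case (H2) of \cite[Theorem A]{RW18}, in which $1$ and $e$ form a basis of the even cohomology. It also covers $\mathbb{HP}^2\,\#\,(S^3\times S^5)$, which satisfies neither hypothesis of that theorem.

\begin{proof}
Choose monomials $b_1,\ldots,b_k$ in $e,p_1,\ldots,p_{d-1}$ that restrict to a basis of the even cohomology of $M$. Let $l$ be the dimension of the odd cohomology. The proof of Lemma~\ref{lem:pigeonhole} applies unchanged to an array with $k+1$ rows and $(k+1)l+1$ columns. So the analogue of \eqref{eq:det} holds on the universal bundle for the classes $b_1,\ldots,b_k,c$, where $c$ is any monomial. Multiply the $i$-th rows by $b_i$ for $i\le k$, push these rows forward, and restrict to the diagonal as before. We find that
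\[
\det\begin{pmatrix}
(\kappa_{b_ib_j})_{i,j}&(\kappa_{b_ic})_i\\
(b_j)_j&c
\end{pmatrix}
\]
is nilpotent.

In the expansion along the last row, the coefficient of $c$ is $\det(\kappa_{b_ib_j})$. It has degree $2\sum_i\deg b_i-2dk$, which is zero by Poincar\'e duality. Restriction to a point identifies it with the determinant of the intersection form on the even cohomology of $M$, so it is a nonzero rational number. Thus $c\equiv\sum_j r_j(c)\,b_j$ modulo nilpotent elements, for certain $r_j(c)\in R^*(M)$.

Let $A$ be generated by the finitely many $r_j(c)$ with $c=1$ or $c=xb_i$, where $x\in\{e,p_1,\ldots,p_{d-1}\}$. Modulo nilpotent elements, the $A$-span of the $b_j$ contains $1$ and is closed under multiplication by each such $x$. Each $x$ is therefore integral over $A$ modulo nilpotent elements. Raising its monic equation to a power shows that $x$ is integral over $A$. Hence finitely many monomials span $A[e,p_1,\ldots,p_{d-1}]\subset H^*(E)$ over $A$. Their pushforwards, together with $A$, generate $R^*(M)$.
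\end{proof}

\appendix
\section{The integral relations}\label{sec:integral}

The results of this appendix are not used above. We include them so that the other principal statements of \cite{Gr} are also available here. The argument is Grigoriev's spectral sequence argument, rewritten on fiber powers. Coefficients are now integral, $d$ is odd, and $g\ge0$.

\begin{theorem}[{\cite[Theorem 2.7]{Gr}}]\label{thm:integral}
Let $\pi\colon E\to B$ be an oriented bundle with fiber $M_g$. Suppose that $a,b\in H^*(E;\ZZ)$ satisfy $\pi_!(a)=\pi_!(b)=0$ and that $a$ has even degree. Then
\[
(2g+1)!\,\pi_!(ab)^{2g+1}=0
\quad\text{and}\quad
(2g+1)!\,\pi_!(a^2)^{g+1}=0.
\]
\end{theorem}

\begin{proof}
Put $r=2g+1$, $\alpha=\deg a-d$ and $\beta=\deg b-d$. For any bundle over $B$, let $F^k$ be the group of classes on the total space that vanish over the $(k-1)$-skeleton. This filtration is multiplicative, and is preserved by pullbacks and pushforwards over $B$. A class of degree $k$ on $B$ itself that lies in $F^{k+1}$ is zero.

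The map $\pi_!$ is the edge homomorphism to row $2d$ of the Serre spectral sequence, and the rows strictly between $d$ and $2d$ vanish. Hence $a\in F^\alpha$ and $b\in F^\beta$.

Consider $x=a_{(1)}\cdots a_{(r)}\in F^{r\alpha}$ on the $r$-th fiber power. By multiplicativity of the spectral sequence, $x$ is represented on the second page by a class coming from the coefficient subsystem $H^d(M_g;\ZZ)^{\otimes r}\subset H^{rd}(M_g^r;\ZZ)$. The sum of all permutations acts on that page through the coefficients. It annihilates this torsion-free subsystem, since every basis tensor repeats an odd element. As $x$ is symmetric, we conclude that $r!\,x\in F^{r\alpha+1}$.

Multiply $r!\,x$ by $b_{(1)}\cdots b_{(r)}$ and push forward to $B$. The result is $\pm r!\,\pi_!(ab)^r$. It has degree $r(\alpha+\beta)$ and lies in $F^{r(\alpha+\beta)+1}$, so it vanishes.

For the second relation, multiply $r!\,x$ by $a_{(r+1)}$ on the $(2g+2)$-nd fiber power. Pull back to the $(g+1)$-st fiber power by setting the coordinates equal in pairs, and push forward to $B$. The result is $r!\,\pi_!(a^2)^{g+1}$. It has degree $(r+1)\alpha$ and lies in $F^{(r+1)\alpha+1}$, so it vanishes too.
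\end{proof}

\begin{corollary}[{\cite[Theorem 1.2]{Gr}}]
Put $s=\lceil (d+1)/4\rceil$. The classes $\kappa_m\in H^*(\BDiff M_g;\QQ)$, for monomials $m$ of degree greater than $2d$ in $e,p_s,\ldots,p_{d-1}$, satisfy a nontrivial polynomial relation. It has degree $2g+2$ if $d\equiv3\pmod 4$, and degree $6g+6$ if $d\equiv1\pmod 4$.
\end{corollary}

\begin{proof}
If $d\ge3$, then $4s<2d$, so $\pi_!(p_s)=0$. Theorem~\ref{thm:integral} gives $\kappa_{p_s^2}^{g+1}=0$ rationally, and $\kappa_{p_s^2}$ has degree $8s-2d$, which is $2$ or $6$ in the two cases.

If $d=1$, apply the theorem to $a=\chi e^2-\kappa_{e^2}e$. Here $\pi_!(a)=0$, and
\[
\pi_!(a^2)=\chi^2\kappa_{e^4}-2\chi\kappa_{e^2}\kappa_{e^3}+\kappa_{e^2}^3
\]
is a nonzero polynomial expression of degree $6$.
\end{proof}

\end{document}
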